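\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fiber}{\mathrm{fiber}}
\newcommand{\Df}{D_{\fiber}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\supp}{supp}

\title{Acyclic fibrations and localization of index\\
{\large -- A proof by cutting off the Dirac operator}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
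We give a short proof of the theorem of Fujita, Furuta and Yoshida that the
index of a Dirac-type operator is localized outside an acyclic fibration,
and hence that a Riemann-Roch number is localized at Bohr-Sommerfeld fibers
and singular fibers. We interpolate between the Dirac-type operator and the
operator along the fibers by a compactly supported function. The resulting
operator is not elliptic, but its kernel is finite dimensional and is
supported in the support of the function. Excision then becomes an equality
of kernels.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the localization theorem of
H.~Fujita, M.~Furuta and T.~Yoshida \cite{FFY1}, in its most general form.
The theorem concerns a Dirac-type operator $D$ on a closed manifold $M$,
an open subset $V$ of which is fibered by closed manifolds carrying an
invertible operator $\Df$. It expresses the index of $D$ as a sum of
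integers attached to the pieces of $M\setminus V$.

The proof in \cite{FFY1} attaches a cylindrical end to a neighborhood of
each piece and adds a large multiple of $\Df$ to $D$. Independence of the
position of the cylinder comes from a sum formula for indices of
Atiyah-Patodi-Singer type and two vanishing lemmas. In \cite{FFY2} the same
authors treated several overlapping fibrations, using an index theory on
complete manifolds and a gluing theorem for it. Y.~Kubota \cite{Kubota} gave
a topological account of the localization by connective $K$-theory and
$KK$-theory, and recovered the count of Bohr-Sommerfeld fibers for
Lagrangian fiber bundles.

On a manifold with fibered boundary, invertibility along the fibers yields
a Fredholm operator when the base directions are stretched at infinity.
This is a consequence of the pseudodifferential calculus of R.~Mazzeo and
R.~B.~Melrose \cite{MM,LMP}. M.~Yamashita \cite{Yamashita} proved gluing
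and vanishing formulas for such indices by deforming Lie groupoids, and
applied them to localize the signature.

Our idea is to turn $D$ off instead of making $\Df$ large. Let $\chi$ be a
compactly supported function with values in $[0,1]$, equal to $1$ near
$M\setminus V$ and constant on each fiber. We consider
\begin{equation}\label{operator}
D_\chi=\tfrac12(\chi D+D\chi)+(1-\chi)\Df .
\end{equation}
The proof consists of the following observations.
\begin{enumerate}
\item Where $\chi$ is small, $D_\chi$ is bounded below, because its
anticommutator with $\Df$ is positive. In particular its kernel is supported
in $\supp\chi$.
\item Where $\chi$ is positive, $D_\chi$ is elliptic. The two regions
overlap, so Rellich's lemma shows that the kernel is finite dimensional and
that its super-dimension is stable under deformation.
\item The functions $\chi$ form a convex set. For $\chi\equiv1$ we get $D$.
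For $\chi$ of small support the kernel is a direct sum over the pieces of
$M\setminus V$.
\end{enumerate}
Thus a single deformation lemma gives the well-definedness of the local
index, its invariance and the localization formula. We need no large
parameter, completion of the manifold, boundary condition, gluing theorem or
pseudodifferential calculus. All the analysis is in
Subsection~\ref{proofs}.

Several ingredients are borrowed. The three formulations of the theorem and
the reductions between them are those of \cite{FFY1}, and so is the
observation that $D\Df+\Df D$ differentiates only along fibers. On
$\{\chi>0\}$ the symbol of $D_\chi$ is that of a Dirac operator for a metric
stretched by $1/\chi$ in the base directions, like the edge metrics in
\cite{Yamashita}. Obtaining excision from compactly supported kernels goes
back to the argument of M.~F.~Atiyah and I.~M.~Singer for operators of order
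zero \cite{AS}. Our deformation lemma uses the usual bordering of an
operator by its kernel \cite{SZ}, and is a relative of the stability of the
index for strongly continuous families \cite[Section~19.1]{Hormander}. What
we have not seen elsewhere is the use of \eqref{operator} as a degenerate
operator on $M$ itself, with $\chi$ allowed to vanish on an open set.

Sections 2, 3 and 4 state the symplectic, topological and analytical
versions of the theorem and reduce each to the next. Section 5 proves the
analytical version. Section 6 computes an example, and Section 7 shows that
our local index equals that of \cite{FFY1}.

\section{Symplectic formulation}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$, and
$(L,\nabla)$ a Hermitian line bundle with a connection of curvature
$-2\pi\sqrt{-1}\,\omega$. We write $RR(M,L)$ for the index of the
$L$-twisted Dolbeault operator of a compatible almost complex structure.
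Let $\pi:M\to X$ be a completely integrable system with values in an affine
space of dimension $n$.

\begin{definition}
A regular value $x$ of $\pi$ is called {\it $L$-acyclic} when zero is the
only parallel section of $L$ over $\pi^{-1}(x)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.2]{FFY1}}]\label{symplectic}
Let $X$ be covered by disjoint open sets $U_1,\dots,U_m$ together with an
open set $U_\infty$ of $L$-acyclic points, and put $V_i=\pi^{-1}(U_i)$.
There are integers $RR(V_i,L)$, each determined by the data on $V_i$ and
unchanged by continuous deformations, such that
\[
RR(M,L)=\sum_{i=1}^m RR(V_i,L).
\]
\end{theorem}

\begin{remark}
The proof does not use the affine structure of $X$, so it also covers
Lagrangian fibrations with singular fibers over a manifold.
\end{remark}

\section{Topological formulation}

Now let $M$ be a closed spin$^c$ manifold of dimension $2n$ with a Hermitian
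vector bundle $E$, and let $RR(M,E)$ be the index of the $E$-twisted
spin$^c$ Dirac operator.

\begin{definition}
A {\it real polarization} $(U,\pi,\phi,J)$ on an open set $V\subset M$
consists of
\begin{enumerate}
\item a fiber bundle $\pi:V\to U$ over an $n$-manifold, each fiber being a
finite disjoint union of affine $n$-tori;
\item for each torus over $x\in U$, an isomorphism $\phi$ from its space of
parallel vector fields to $T_xU$;
\item an almost complex structure $J$ on $V$ reducing the spin$^c$
structure, with $\pi_*(J\xi)=\phi(\xi)$ for each parallel vector field $\xi$.
\end{enumerate}
A unitary connection $\nabla$ along the fibers on $E|_V$ is {\it acyclic}
if on every fiber it is flat and has zero de Rham cohomology.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.3]{FFY1}}]\label{topological}
Let $M$ be covered by disjoint open sets $V_1,\dots,V_m$ together with an
open set $V_\infty$ which carries a real polarization and an acyclic
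connection on $E$. There are integers $RR(V_i,E)$, each determined by the
data on $V_i$ and unchanged by continuous deformations, such that
\[
RR(M,E)=\sum_{i=1}^m RR(V_i,E).
\]
\end{theorem}

In the reductions we shall {\it shrink} $V_\infty$, that is, replace it by
the preimage of a relatively compact open neighborhood of
$\pi(M\setminus\bigcup_{i=1}^m V_i)$ in $U$. This lets us extend auxiliary
structures from $V_\infty$ to $M$. By Theorem~\ref{excision} below, further
shrinking does not affect the integers we construct.

\begin{proof}[Proof of Theorem~\ref{symplectic} from
Theorem~\ref{topological}]
On $V_\infty=\pi^{-1}(U_\infty)$ the map $\pi$ is a proper submersion with
Lagrangian fibers. Choose a metric on $X$ and a Lagrangian complement of
$T_{\fiber}V_\infty$. For an orthonormal basis $\{\alpha_j\}$ of $T_x^*X$,
define vector fields $\xi_j$ on $\pi^{-1}(x)$ by
$\omega(\cdot,\xi_j)=\pi^*\alpha_j$. They form a commuting frame and make
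each component an affine torus. Let $\{\eta_j\}$ be the lift of the dual
basis to the complement. Then $J\eta_j=\xi_j$, $J\xi_j=-\eta_j$ defines a
compatible almost complex structure, and with $\phi(\xi_j)=-\pi_*\eta_j$ we
have a real polarization. After shrinking $V_\infty$, extend $J$ to a
compatible structure on $M$.

The bundle $L$ is flat on the fibers. On a flat torus a harmonic $L$-valued
form has parallel coefficients in a parallel frame, so it is zero by
$L$-acyclicity. Hence Theorem~\ref{topological} applies with $E=L$. The
metric, the complement and the extension range over contractible spaces, so
by deformation invariance the integers do not depend on them.
\end{proof}

\section{Analytical formulation}

Let $M$ be a Riemannian manifold and $W=W^0\oplus W^1$ a graded Hermitian
Clifford module bundle on which tangent vectors $v$ act by odd
skew-Hermitian maps $c(v)$. We identify $TM$ with $T^*M$. A {\it Dirac-type
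operator} is an odd, formally self-adjoint, first-order differential
operator $D$ on $W$ such that $[D,f]=c(df)$ for all functions $f$. If $M$ is
closed, $\Ind(M,W)$ denotes $\sdim\Ker D$, where $\sdim$ is the dimension of
the even part minus that of the odd part.

\begin{definition}\label{polarization}
An {\it acyclic generalized real polarization} $(U,\pi,\Df)$ on an open set
$V\subset M$ is given by the following.
\begin{enumerate}
\item $\pi:V\to U$ is a fiber bundle with closed manifolds as fibers, and is
a Riemannian submersion.
\item $\Df$ is an odd, formally self-adjoint, first-order operator on $W|_V$
which differentiates only along fibers, with symbol the Clifford action of
$T_{\fiber}V$.
\item $\Df$ anticommutes with the Clifford action of horizontal lifts of
vector fields on $U$.
\item On each fiber $\Df$ is injective.
\end{enumerate}
\end{definition}

These conditions persist if $U$ is replaced by its covering space whose
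points are the connected components of the fibers. From now on {\it fiber}
therefore means connected fiber.

\begin{theorem}[{\cite[Theorem 4.5]{FFY1}}]\label{analytical}
Let $M$ be closed, and covered by disjoint open sets $V_1,\dots,V_m$
together with an open set $V_\infty$ which carries an acyclic generalized
real polarization. There are integers $\Ind(V_i,W)$, each determined by the
data on $V_i$ and unchanged by continuous deformations, such that
\[
\Ind(M,W)=\sum_{i=1}^m\Ind(V_i,W).
\]
\end{theorem}

In a {\it continuous deformation} the metrics, the Clifford action, $\pi$
and $\Df$ depend on $a\in[0,1]$, continuously in the $C^\infty$ topology on
compact sets. The set $V_\infty$ may move too, provided that
$\{(p,a)\mid p\in V_i\setminus V_{\infty,a}\}$ is compact.

\begin{proof}[Proof of Theorem~\ref{topological} from
Theorem~\ref{analytical}]
Choose a metric on $U$. The two summands of
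$TV_\infty=T_{\fiber}V_\infty\oplus JT_{\fiber}V_\infty$ are identified with
$\pi^*TU$ by $\pi_*J$ and $\pi_*$. Give them the induced metrics and make
them orthogonal. Then $J$ is orthogonal, $\pi$ is a Riemannian submersion,
and each fiber has a parallel orthonormal frame $\{e_j\}$. The spinor bundle
over $V_\infty$ is
$\wedge_\C(TV_\infty,J)=\wedge T^*_{\fiber}V_\infty\otimes\C$, and for
$\xi\in T_{\fiber}V_\infty$ we have
\[
c(\xi)=\xi\wedge{}-\iota_\xi,\qquad
c(J\xi)=\sqrt{-1}\,(\xi\wedge{}+\iota_\xi).
\]
Let $W$ be the spinor bundle tensored with $E$, and put
$\Df=\sum_j c(e_j)\nabla_{e_j}$. This is the twisted de Rham operator of the
fibers, so it is injective by Hodge theory. The horizontal lift of a vector
of $T_xU$ is $J\xi$ with $\xi$ parallel. The map $c(J\xi)$ has constant
coefficients and anticommutes with each $c(e_j)$, hence with $\Df$.

Shrink $V_\infty$, extend the metrics of the tangent and spinor bundles to
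$M$, and put $RR(V_i,E)=\Ind(V_i,W)$. Two choices of these metrics on $V_i$
are joined by linear interpolation, after passing to the intersection of the
two shrunken sets. So $RR(V_i,E)$ depends only on the topological data on
$V_i$. In a deformation the choices can be made continuously near each value
of the parameter, which gives the invariance.
\end{proof}

\section{Local index}

In this section $M$ need not be compact or complete. We fix an acyclic
generalized real polarization on an open set $V$ for which $K=M\setminus V$
is compact, and a Dirac-type operator $D$ on $M$. Differential operators act
in the sense of distributions, $\Ker$ denotes the space of $L^2$-solutions,
and $\|\cdot\|$ is the $L^2$-norm.

\subsection{Cut-off functions}

A subset of $M$ is {\it saturated} if it contains every fiber that it meets.
A {\it cut-off function} is a compactly supported smooth function
$\chi:M\to[0,1]$ which is $1$ near $K$ and constant on each fiber.

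\begin{lemma}\label{cutoff}
Every compact set has a compact saturated neighborhood. Every neighborhood
of $K$ contains the support of a cut-off function.
\end{lemma}

\begin{proof}
Let $\Omega$ be any relatively compact open set containing $K$. Then
$\partial\Omega$ is a compact subset of $V$, and a fiber which misses it
lies inside $\Omega$ or outside $\overline\Omega$. Hence
$\overline\Omega\cup\pi^{-1}(\pi(\partial\Omega))$ is compact and saturated.
Take a compactly supported smooth $h:U\to[0,1]$ equal to $1$ near
$\pi(\partial\Omega)$, and extend $h\circ\pi$ by zero to $M$. The function
equal to $1-h\circ\pi$ on $\Omega$ and to $0$ elsewhere is a cut-off
function supported in $\Omega$.
\end{proof}

For a cut-off function $\chi$, formula \eqref{operator} defines an odd,
formally self-adjoint operator with smooth coefficients on all of $M$:
\[
D_\chi=\chi D+\tfrac12c(d\chi)+(1-\chi)\Df .
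\]
Near $K$ it is $D$. On $V$ its symbol at a covector with horizontal part
$\xi_h$ and vertical part $\xi_v$ is $c(\chi\xi_h+\xi_v)$. So $D_\chi$ is
elliptic on $\{\chi>0\}$. If a smooth function $f$ is constant on each
fiber, then
\begin{equation}\label{commutator}
[D_\chi,f]=\chi\,c(df).
\end{equation}

\subsection{Vanishing and deformation lemmas}

We state two lemmas, whose proofs are in Subsection~\ref{proofs}. By a
{\it family} we mean a continuous deformation, with parameter $a\in[0,1]$,
of the metrics, the Clifford action, $\Df$ and $D$, in which $V$ and $\pi$
stay fixed.

\begin{lemma}\label{vanishing}
For each compact set $A\subset V$ there is $\epsilon\in(0,1)$ with the
following property. If $\chi$ is a cut-off function, $u$ and $D_\chi u$ are
in $L^2$, and $\supp u\subset A\cap\{\chi<\epsilon\}$, then
\[
\epsilon\|u\|\le\|D_\chi u\|.
\]
In a family, one $\epsilon$ serves for all values of the parameter.
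\end{lemma}

\begin{corollary}\label{support}
Every $u\in\Ker D_\chi$ is supported in $\supp\chi$.
\end{corollary}

\begin{proof}
Given a point outside the saturated set $\supp\chi$, take $f=h\circ\pi$ with
$h\in C_c^\infty(U)$, equal to $1$ near that point and supported away from
$\supp\chi$. Then $D_\chi(fu)=0$ by \eqref{commutator}, and
Lemma~\ref{vanishing} with $A=\supp f$ gives $fu=0$.
\end{proof}

\begin{lemma}\label{deformation}
Given a family and two cut-off functions $\chi_0,\chi_1$, put
$\chi_a=(1-a)\chi_0+a\chi_1$, and let $P_a$ be the operator $D_{\chi_a}$
formed with the data at $a$. Then $\Ker P_a$ is finite dimensional and
$\sdim\Ker P_a$ does not depend on $a$.
\end{lemma}

\begin{definition}\label{local index}
The {\it local index} is $\Ind(M,V,W)=\sdim\Ker D_\chi$.
\end{definition}

Dirac-type operators form a convex set, so by Lemma~\ref{deformation} this
number depends neither on $D$ nor on $\chi$. It is also invariant under
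every continuous deformation with fixed $V$ and $\pi$. Indeed such a
deformation becomes a family if we take for $D$ the formally self-adjoint
part of $c\circ\nabla^W$, with a fixed connection $\nabla^W$ preserving the
grading.

\subsection{Excision}

\begin{theorem}\label{excision}
Let $M'\subset M$ be an open set containing $K$, and $V'\subset M'\cap V$ a
saturated open set such that $M'\setminus V'$ is compact. Then
\[
\Ind(M,V,W)=\Ind(M',V',W).
\]
\end{theorem}

\begin{proof}
A cut-off function $\chi$ for $(M',V')$, extended by zero, is a cut-off
function for $(M,V)$. The two operators $D_\chi$ agree on $M'$, and by
Corollary~\ref{support} they have the same kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{analytical}]
Take a cut-off function $\chi$ for $(M,V_\infty)$ supported in
$\bigcup_{i=1}^m V_i$. As fibers are connected, $O_i=V_i\cap\{\chi>0\}$ is a
saturated open neighborhood of the compact set $V_i\setminus V_\infty$. Put
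\[
\Ind(V_i,W)=\Ind(O_i,O_i\cap V_\infty,W).
\]
Any other such neighborhood in $V_i$ gives the same number, by excision to
the intersection. So the number is determined by the data on $V_i$. Since
$M$ is closed, the constant $1$ is also a cut-off function, and its operator
is $D$. Excision to the disjoint union of the $O_i$ now gives
\[
\Ind(M,W)=\Ind(M,V_\infty,W)=\sum_{i=1}^m\Ind(V_i,W).
\]

Invariance under deformations with fixed fibration was shown above. A moving
fibration $\pi_a$ is reduced to this case, near any parameter $a_0$, by
Ehresmann's argument as follows. With $\chi$ chosen for $a_0$, put
\[
M'=V_i\cap\{\chi>\tfrac13\},\qquad V'=V_i\cap\{\tfrac13<\chi<\tfrac23\}.
\]
For $a$ near $a_0$ and $y$ near the compact set $\overline{V'}$, the
implicit function theorem gives a unique small vector $\xi_a(y)$, horizontal
for $\pi_{a_0}$, with $\pi_a(\exp_y\xi_a(y))=\pi_{a_0}(y)$. Multiply $\xi_a$
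by a fixed bump function equal to $1$ on $V'$ and exponentiate. We get
diffeomorphisms $\psi_a$ of $V_i$, continuous in $a$, with
$\psi_{a_0}=\mathrm{id}$ and $\pi_a\circ\psi_a=\pi_{a_0}$ on $V'$. Fibers
are closed and connected, so $\psi_a$ carries each fiber in $V'$ onto a
fiber of $\pi_a$. Thus $\psi_a(V')$ is saturated for $\pi_a$. So is
$\psi_a(M')$, because a fiber leaving it would cross $\psi_a(V')$. For $a$
near $a_0$ the set $\psi_a(M')$ contains $V_i\setminus V_{\infty,a}$, and by
excision the integer at $a$ is $\Ind(\psi_a(M'),\psi_a(V'),W)$. Pulling back
by $\psi_a$, and identifying $\psi_a^*W$ with $W$ by parallel transport, we
obtain a deformation on $(M',V')$ with fixed fibration.
\end{proof}

\subsection{Proofs of the two lemmas}\label{proofs}

We use the following textbook facts. Here $P$ is a first-order differential
operator with smooth coefficients, and $L^2_1$ is the first Sobolev space.
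\begin{itemize}
\item[(F)] {\it Friedrichs' lemma} (\cite{Friedrichs},
\cite[Section~10.2]{HR}). If $u\in L^2$ has compact support and $Pu\in L^2$,
there are smooth $u_k$, compactly supported in any prescribed neighborhood
of $\supp u$, with $u_k\to u$ and $Pu_k\to Pu$ in $L^2$. Ellipticity is not
required.
\item[(E)] {\it The elliptic estimate.} If $\theta\in C_c^\infty$ and $P$ is
elliptic on $\supp\theta$, then
$\|\theta u\|_{L^2_1}\le C(\|Pu\|+\|u\|)$ whenever $u,Pu\in L^2$. If $P$ is
elliptic and injective on a closed manifold, then
$\|u\|_{L^2_1}\le C\|Pu\|$. The constants are locally uniform in the
coefficients of $P$.
\item[(W)] {\it Weyl's criterion.} A self-adjoint operator $T$ is Fredholm
if there is no sequence of unit vectors $u_n$ in its domain with $u_n\to0$
weakly and $\|Tu_n\|\to0$.
\end{itemize}
We also use Rellich's lemma, and the invariance of the Fredholm index under
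bounded perturbations of finite rank.

\begin{proof}[Proof of Lemma~\ref{vanishing}]
Put $B=D\Df+\Df D$. If $f$ is pulled back from $U$, conditions 2 and 3 of
Definition~\ref{polarization} give
\[
[B,f]=c(df)\Df+\Df c(df)=0.
\]
So $B$, which has order at most two, differentiates only along fibers. The
same two conditions give
\begin{equation}\label{anticommutator}
D_\chi\Df+\Df D_\chi=\chi B+2(1-\chi)\Df^2 ,
\end{equation}
in which no derivative of $\chi$ appears.

Let $Y\subset U$ be a compact neighborhood of $\pi(A)$, and write
$(\cdot,\cdot)_x$ and $\|\cdot\|_x$ for the $L^2$-product and norm on the
fiber over $x$. By (E), $\|\Df w\|_x$ controls the $L^2_1$-norm of $w$ on
that fiber. After one integration by parts we find $C>0$ with
\[
\|w\|_x\le C\|\Df w\|_x,\qquad |(Bw,w)_x|\le C\|\Df w\|_x^2
\]
for all smooth $w$. By compactness $C$ can be taken independent of $x\in Y$
and of the parameter of a family. Put $\epsilon=1/(2C+2)$.

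By (F) we may assume that $u$ is smooth and supported in
$\pi^{-1}(Y)\cap\{\chi<\epsilon\}$. Then \eqref{anticommutator} gives
\begin{align*}
2\operatorname{Re}(D_\chi u,\Df u)
&=\int_U\Bigl(\chi\,(Bu,u)_x+2(1-\chi)\|\Df u\|_x^2\Bigr)\,dx\\
&\ge\bigl(2-(C+2)\epsilon\bigr)\|\Df u\|^2\ \ge\ \|\Df u\|^2 .
\end{align*}
Hence $\|u\|\le C\|\Df u\|\le2C\|D_\chi u\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{deformation}]
{\it Step 1: self-adjointness.}
Let $Z$ be a compact saturated neighborhood of
$S=\supp\chi_0\cup\supp\chi_1$, and let $\cH$ be the space of $L^2$-sections
on $M$ which vanish outside $Z$. Its inner product depends continuously on
$a$, and the norms are uniformly equivalent. Regard $P_a$ as an operator on
$\cH$ with domain $\{u\in\cH\mid P_au\in L^2\}$. By Corollary~\ref{support}
this does not change its kernel, and by (F) it is symmetric.

The characteristic function $1_Z$ commutes with $P_a$. This is clear in the
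interior of $Z$, and it holds outside $S$ because $P_a=\Df$ there. So $1_Zw$
is in the domain for every test section $w$, and the domain is dense. If $u$
is in the domain of the adjoint, with image $v\in\cH$, then
\[
(u,P_aw)=(u,P_a(1_Zw))=(v,w)
\]
for all such $w$, which means $P_au=v$. Thus $P_a$ is self-adjoint.

\medskip\noindent
{\it Step 2: compactness.}
Let $a_n\to a$, and let $u_n$ be in the domain of $P_{a_n}$. We claim that
\begin{equation}\label{compactness}
u_n\to0\text{ weakly and }\|P_{a_n}u_n\|\to0
\quad\Longrightarrow\quad\|u_n\|\to0 .
\end{equation}
Take $\epsilon$ from Lemma~\ref{vanishing} for $A=Z\cap\{\chi_a\le1/2\}$.
Put $\beta=b\circ\chi_a$, where $b$ is smooth, $b=0$ on $[0,\epsilon/4]$ and
$b=1$ on $[\epsilon/2,1]$. The operator $P_a$ is elliptic near the compact
set $\supp\beta$. By (E), for large $n$ the $u_n$ are bounded in $L^2_1$
near this set, and by Rellich's lemma $u_n\to0$ in $L^2(\supp\beta)$.
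Therefore, by \eqref{commutator},
\[
P_{a_n}\bigl((1-\beta)u_n\bigr)
=(1-\beta)P_{a_n}u_n-\chi_{a_n}c_{a_n}(d\beta)u_n\longrightarrow0
\quad\text{in }L^2.
\]
The section $(1-\beta)u_n$ is supported in $Z\cap\{\chi_a\le\epsilon/2\}$,
which lies in $A\cap\{\chi_{a_n}<\epsilon\}$ for large $n$. It tends to zero
by Lemma~\ref{vanishing}, and \eqref{compactness} follows.

Taking $a_n=a$ and using (W), we see that every $P_a$ is Fredholm.

\medskip\noindent
{\it Step 3: constancy of the index.}
Let $a_n\to a$ and $N=\Ker P_a$. It suffices to show that
$\sdim\Ker P_{a_n}=\sdim N$ for large $n$. With the inner product at $a_n$,
let $\Pi_n:\cH\to N$ be the orthogonal projection, and define
\[
Q_n(u,v)=(P_{a_n}u+v,\ \Pi_nu)\qquad\text{on }\cH\oplus N.
\]
Reverse the grading of the summand $N$. Then $Q_n$ is odd and self-adjoint,
and differs from $P_{a_n}\oplus0$ by a bounded operator of finite rank.
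Hence
\[
\sdim\Ker Q_n=\sdim\Ker P_{a_n}-\sdim N .
\]
We show that $Q_n$ is injective for large $n$. Otherwise, along a
subsequence, there are $(u_n,v_n)\in\Ker Q_n$ with $\|u_n\|+\|v_n\|=1$,
$u_n\to u$ weakly, and $v_n\to v$ in the finite dimensional space $N$.
Pairing with test sections and with elements of $N$, we obtain in the limit
\[
P_au+v=0,\qquad u\perp N .
\]
The kernel and the range of $P_a$ are orthogonal, so $v=0$. Then $u\in N$,
so $u=0$. Thus $u_n\to0$ weakly and $P_{a_n}u_n=-v_n\to0$. By
\eqref{compactness} we get $\|u_n\|+\|v_n\|\to0$, a contradiction.
\end{proof}

This completes the proofs of Theorems~\ref{analytical}, \ref{topological}
and \ref{symplectic}.

\section{A 2-dimensional example}

We compute the contribution of a Bohr-Sommerfeld circle. Let
$M=(-1,1)\times S^1$, $\pi(x,\theta)=x$ and $V=\{x\ne0\}$, and give the
trivial line bundle the connection $d-\sqrt{-1}\,x\,d\theta$. Both halves of
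$W$ are trivial line bundles. On them $\Df$ acts as
$\sqrt{-1}\,\partial_\theta+x$, and $D$ as $\pm\partial_x+\Df$, with the
upper sign on $W^0$. Choose $\chi(x)$ positive exactly on $(-r,r)$, where
$0<r<1$. For a section $u(x)e^{\sqrt{-1}k\theta}$ the equation of
$\Ker D_\chi$ is
\[
\pm\bigl(\chi u'+\tfrac12\chi'u\bigr)+(x-k)u=0 .
\]
So $u=0$ for $|x|>r$, and on $(-r,r)$ it is a multiple of
\[
\chi(x)^{-1/2}\exp\Bigl(\mp\int_0^x\frac{y-k}{\chi(y)}\,dy\Bigr).
\]
The variable $\tau=\int_0^x dy/\chi(y)$ ranges over $\R$, and the squared
norm of this function is
\[
\int_\R\exp\Bigl(\mp2\int_0^\tau(x(\sigma)-k)\,d\sigma\Bigr)d\tau .
\]
It is finite exactly for the upper sign and $k=0$. In that case $\chi u\to0$
at both ends of $(-r,r)$, so the extension by zero is a solution on $M$. The
local index is therefore $1$, in agreement with \cite[Section~6]{FFY1}.

\section{Comments}

The proof above does not need a comparison with the original construction.
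We include one so that the computations of \cite{FFY1} can be applied to our
integers.

\begin{proposition}
Definition~\ref{local index} gives the same number as the local index of
\cite[Section~5]{FFY1}.
\end{proposition}

\begin{proof}
The construction of \cite{FFY1} first changes the data away from $K$ to
produce a cylindrical end. By Theorem~\ref{excision} this does not affect
our index. So assume that $V$ is the product of a closed manifold with
$(0,\infty)$, with coordinate $r$, and that all the data on $V$, including
$D$, are translation invariant. The index of \cite{FFY1} is then
$\sdim\Ker(D+t\rho\Df)$ for large $t$, where we may take $\rho=\rho(r)\ge0$
to be $0$ near $K$ and $1$ for $r\ge1$. With $\chi_1=(1+t\rho)^{-1}$,
formula \eqref{operator} reads
\[
D_{\chi_1}=\chi_1^{1/2}(D+t\rho\Df)\chi_1^{1/2},
\]
so this index is $\sdim\Ker D_{\chi_1}$.

Join a cut-off function $\chi_0$ linearly to $\chi_1$. Although $\chi_1$ is
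not compactly supported, the proof of Lemma~\ref{deformation} applies with
$Z=M$, for the following reasons. By \eqref{commutator}, truncation by
functions of $r$ with small derivative shows that compactly supported
sections are dense in the domain of $P_a$ for the graph norm. With (F) this
gives Step~1. By this density and translation invariance, the proof of
Lemma~\ref{vanishing} works for $A=V$, with $\epsilon$ independent of $t$.
Choose $t$ with $(1+t)^{-1}<\epsilon/4$. Then the function $\beta$ of Step~2
has compact support, and Steps~2 and 3 are unchanged. Hence
$\sdim\Ker D_{\chi_1}=\sdim\Ker D_{\chi_0}$.
\end{proof}

We have treated a single fibration, as in \cite{FFY1}. We make no claim
about the systems of overlapping fibrations studied in \cite{FFY2}.

\begin{thebibliography}{99}

\bibitem{AS}
M.~F.~Atiyah and I.~M.~Singer, {\it The index of elliptic operators I},
Ann. of Math. 87 (1968), 484--530.

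\bibitem{Friedrichs}
K.~O.~Friedrichs, {\it The identity of weak and strong extensions of
differential operators}, Trans. Amer. Math. Soc. 55 (1944), 132--151.

\bibitem{FFY1}
H.~Fujita, M.~Furuta and T.~Yoshida, {\it Torus fibrations and localization
of index I -- Polarization and acyclic fibrations}, arXiv:0804.3258.

\bibitem{FFY2}
H.~Fujita, M.~Furuta and T.~Yoshida, {\it Torus fibrations and localization
of index II -- Local index for acyclic compatible system}, arXiv:0910.0358.

\bibitem{HR}
N.~Higson and J.~Roe, Analytic $K$-homology, Oxford University Press,
Oxford, 2000.

\bibitem{Hormander}
L.~H\"ormander, The analysis of linear partial differential operators III,
Springer, Berlin, 1985.

\bibitem{Kubota}
Y.~Kubota, {\it The joint spectral flow and localization of the indices of
elliptic operators}, arXiv:1410.5569.

\bibitem{LMP}
E.~Leichtnam, R.~Mazzeo and P.~Piazza, {\it The index of Dirac operators on
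manifolds with fibered boundaries}, arXiv:math/0609614.

\bibitem{MM}
R.~Mazzeo and R.~B.~Melrose, {\it Pseudodifferential operators on manifolds
with fibred boundaries}, Asian J. Math. 2 (1998), 833--866.

\bibitem{SZ}
J.~Sj\"ostrand and M.~Zworski, {\it Elementary linear algebra for advanced
spectral problems}, Ann. Inst. Fourier 57 (2007), 2095--2141.

\bibitem{Yamashita}
M.~Yamashita, {\it A topological approach to indices of geometric operators
on manifolds with fibered boundaries}, arXiv:1902.03767.

\end{thebibliography}

\end{document}
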